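\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\bl}{\boldsymbol\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
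\newtheorem{remark}[theorem]{Remark}

\title[Linear systems of quadrics]{Equivariant classes of arbitrary linear systems of quadrics, and their Thom polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A local algebra with Hilbert function $(1,n,r)$ is given by a linear system of $r$ quadrics in $n$ variables. Domokos, Feh\'er and Rim\'anyi found the Thom polynomials of these algebras for $n=r=3$. We give a formula for all $n$ and $r$ and for every orbit. It is a finite sum whose input is the numerical data of a resolution of explicit ideals on a flag variety, and it extends to all finite dimensional local algebras. For pencils of quadrics and their apolar systems no such input is needed: we obtain closed formulas for every orbit, regular or singular, in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

A contact singularity is labelled by a local algebra, and its Thom polynomial expresses the class of the locus where a generic map has this algebra. We say that the singularity has type $(n,r)$ if the Hilbert function of the algebra is $(1,n,r)$. The multiplication is then a linear system of $r$ quadrics in $n$ variables. By the work of Feh\'er and Rim\'anyi \cite{FR} and of Kazarian \cite{Ka}, the Thom polynomial is determined by the equivariant class of the orbit closure of this system. Finding such classes in general is left open in both papers.

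The case $r=1$ is treated in \cite{FR}. The main theorem of Domokos, Feh\'er and Rim\'anyi \cite{DFR} settles type $(3,3)$, the nets of conics. Its proof goes through the list of orbits, which has one modulus, and solves restriction equations by computer.

Our first aim is a formula which needs neither a classification nor a genericity assumption. It holds for every orbit of every type $(n,r)$. The system enters through the schemes of flags along which its quadrics vanish, and the class is read off from a resolution of these schemes.

Our second aim is a closed formula for the types $(n,2)$ and $\big(n,\binom{n+1}2-2\big)$. Here the orbits have up to $n-3$ moduli, and we find all of their classes in terms of the Kronecker--Weierstrass invariants. Among earlier results on pencils, the case $n=3$ is in \cite{DFR} and \cite{Go}, the codimension one orbits for $n=4$ are in \cite{Kr1}, and the discriminant divisor is in \cite{Kr2}. (The bibliography of \cite{KR} also lists a work on the equivariant theory of pencils of quadrics, which we have not been able to consult.)

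\section{Structure of the paper}

In Section~\ref{sec:all} we prove the formula for an arbitrary orbit, Theorem~\ref{thm:all}. The proof works for any reductive group.

In Section~\ref{sec:pencils} we treat pencils. This section is independent of the previous one. Theorem~\ref{thm:blocks} removes the singular blocks, and is valid for every $r\ge2$. Theorem~\ref{thm:pencil} gives the class of what remains.

In Section~\ref{sec:tp} we pass from equivariant classes to Thom polynomials. The outcome is Theorem~\ref{thm:main}. What it does not achieve is stated in Remark~\ref{rem:open}.

\smallskip

We work over $\C$ and use equivariant Chow groups with rational coefficients \cite{Br}. For a representation these agree with equivariant cohomology. The vector spaces $U$ and $V$ have dimensions $n$ and $r$. The Chern roots of $U^*$ are $x_1,\dots,x_n$ and those of $V$ are $y_1,\dots,y_r$. A \emph{system of quadrics} is an element $f$ of $\Hom(S^2U,V)$, a representation with weights $x_i+x_j+y_k$. We write $[f]=[f](x;y)$ for the equivariant class of the closure of its $\GL(U)\times\GL(V)$-orbit, and $f_p$ for the bilinear form $p\circ f$, $p\in V^*$.

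\section{Arbitrary orbits and their equivariant classes}\label{sec:all}

\subsection{The flag ideals}
Let $G$ be a connected reductive group and $B=TN$ a Borel subgroup. Let $M$ be the character lattice of $T$, $W$ the Weyl group, and $\Pi$ the set of simple roots, the roots of $N$ being positive. Let $v$ be a vector in a representation $R$, with stabilizer $G_v$. We assume:
\begin{enumerate}
\item[(A1)] some central one-parameter subgroup has only positive weights on $R$;
\item[(A2)] $G_v$ meets the centre of $G$ trivially.
\end{enumerate}
Every nonzero system of quadrics satisfies these for $G=(\GL(U)\times\GL(V))/\{(a,a^2)\}$.

Put $\cF=B\backslash G$. For $\lambda\in M$ let $L_\lambda$ be the line bundle on $\cF$ whose sections are the functions with $s(bg)=\lambda(b)s(g)$. Write $\psi\le\chi$ if $\chi-\psi\in\N\Pi$. For a weight $\chi$ of $R$, the coordinates of the weight components $(gv)_\psi$, $\psi\le\chi$, span a space of functions of $g$ which is stable under left translation by $B$. They therefore generate an ideal sheaf $I_\chi\subset\cO_\cF$.

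For quadrics, a point of $\cF$ is a pair of complete flags $U_\bullet$ in $U$ and $P_\bullet$ in $V^*$. The ideal belonging to $x_i+x_j+y_k$ is given by the equations
\[ f_p(U_i,U_j)=0\qquad\text{for all } p\in P_k. \]

\begin{definition}
Let $\cF'$ be either $\cF$ or $T\backslash G$. A \emph{model} of $v$ consists of a proper birational map $Y\to\cF'$ with $Y$ smooth, smooth divisors $E_1,\dots,E_m\subset Y$ with normal crossings, and a finite set $\Gamma_0$ of pairs $(\psi,a)$, with $\psi$ a weight of $R$ and $a\in\N^m$, such that for every weight $\chi$
\begin{equation}\label{eq:model}
 I_\chi\cO_Y=\sum_{(\psi,a)\in\Gamma_0,\ \psi\le\chi}\cO_Y\Big(-\sum_i a_iE_i\Big).
\end{equation}
\end{definition}

Models always exist: take $\cF'=\cF$ and a simultaneous log resolution of the nonzero $I_\chi$. The second choice of $\cF'$ can save blow-ups, because on $T\backslash G$ each coordinate of $gv$ has its own divisor. Since $T\backslash G$ is a tower of affine bundles over $\cF$, the two have the same Chow ring. In both cases $\int_Y$ means push-forward to $\cF'$ followed by the degree map of $\cF$. Pull-backs to $Y$ are omitted from the notation.

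Given a model, put $\Gamma=\Gamma_0\cup\{(\alpha,0):\alpha\in\Pi\}\subset M\times\Z^m$, and let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\Z^m$. By (A1) the vectors of $\Gamma\cup\{\varepsilon_i\}$ lie in an open half-space. They generate the lattice $M\times\Z^m$. Indeed, an element of $T$ on which all characters occurring in $\Gamma$ are trivial is central and fixes $v$, so it is trivial by (A2).

Choose a triangulation of the cone spanned by these vectors, using only these vectors as generators. Each maximal cone $\sigma$ is identified with its set of generators, and $\det\sigma$ is taken with respect to $M\times\Z^m$. For $\gamma=(\lambda,a)$ put
\[ \hat\gamma=\lambda-c_1(L_\lambda)+\sum_i a_iE_i\ \in\ A^*(Y)\otimes\mathbb K, \]
where $\mathbb K$ is the fraction field of the symmetric algebra of $M$. If $\gamma\in\Gamma$, then $\lambda\ne0$, so $\hat\gamma$ is invertible by a finite geometric series.

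Finally, fix an irreducible representation $R'$ of $G$ with regular lowest weight $\eta$, for instance $\eta=-\sum_{\alpha>0}\alpha$. By (A2) the group $G_v$ embeds in $\P(\End R')$. Let $h$ be the dimension and $d$ the degree of its closure. If $G_v$ is finite, then $h=0$ and $d=|G_v|$.

\subsection{Equivariant classes}
Let $e(R)$ be the product of the weights of $R$, with multiplicities.

\begin{theorem}\label{thm:all}
For every $v$ satisfying {\rm(A1)} and {\rm(A2)}, and every model of $v$,
\begin{equation}\label{eq:all}
[\overline{Gv}]=\frac{e(R)}{d}\sum_{w\in W}w\left(\frac1{\prod_{\alpha>0}\alpha}\sum_\sigma|\det\sigma|
\int_Y\frac{\big(c_1(L_\eta)-\eta\big)^h\prod_{\varepsilon_i\notin\sigma}E_i}{\prod_{\gamma\in\sigma\cap\Gamma}\hat\gamma}\right).
\end{equation}
\end{theorem}

\begin{proof}
For a $T$-variety $Z$, the localization theorem \cite{Br} gives a unique class $\loc(Z)\in A_*(Z^T)\otimes\mathbb K$ which pushes forward to $[Z]$. By uniqueness, it is preserved under equivariant proper birational maps, and it commutes with flat base change over a base with trivial action. If $Z$ is closed in a smooth $T$-variety, the image of $\loc(Z)$ on a fixed component $F$ of the latter is $[Z]|_F/e(\nu_F)$, where $\nu_F$ is the normal bundle.

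\emph{Step 1: a compactification.} The closure $X$ of the image of $G$ in $\P(\End R')$ is the wonderful compactification of the adjoint group. Let $\zeta$ be its hyperplane class. Let $\cX\subset X\times R$ be the closure of $\{([g],gv):g\in G\}$, with $G$ acting from the left. The projection $\cX\to\overline{Gv}$ is proper, and its fibre over $v$ is the closure of $G_v$. Hence $\zeta^h\cap[\cX]$ pushes forward to $d\,[\overline{Gv}]$, and
\begin{equation}\label{eq:step1}
 d\,[\overline{Gv}]/e(R)=\int\zeta^h\cap\loc(\cX).
\end{equation}

\emph{Step 2: the fixed locus.} Let $u_\eta\in R'$ be a lowest weight vector and $\ell$ the corresponding coordinate, so that $\ell\circ b=\eta(b)\ell$ for $b\in B$. We use the following facts from \cite{DP}; see also \cite[\S6.1]{BK}. The variety $X$ is smooth. The open set $\{[A]\in X:\ell(Au_\eta)\neq0\}$ is isomorphic, by multiplication, to $N\times\C^\Pi\times N^-$. Here $N^-$ is opposite to $N$, and $\C^\Pi$ is the closure of the image of $T$ in this open set, with coordinates $\alpha(t)$. Every $G\times G$-orbit meets $\C^\Pi$.

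Put $X_0=\{[A]\in X:\ell\circ A\ne0\}$. The map $[A]\mapsto[\ell\circ A]$ sends $X_0$ onto $\cF$ and commutes with the right action of $G$. So it is a fibre bundle with fibre $N\times\C^\Pi$. The fixed locus of the left $T$-action on $X_0$ is the section $F\cong\cF$ given by $(1,0)\in N\times\C^\Pi$. On $X_0$ the map $A\mapsto\ell\circ A$ identifies $\cO(-1)$ with $L_\eta^{-1}$, on which $T$ acts with weight $\eta$. Hence $\zeta|_F=c_1(L_\eta)-\eta$.

The image of any $[A]\in X$ contains a vector $gu_\eta$, and such a vector has a nonzero coordinate of some weight $w\eta$. So the sets $wX_0$ cover $X$. By (A1) it follows that $(X\times R)^T$ is the disjoint union of the sets $wF\times\{0\}$. Their contributions to \eqref{eq:step1} are the $W$-translates of the contribution of $F$.

\emph{Step 3: dividing by $N$.} The group $N$ acts freely on $X_0\times R$. Over an affine open set $O\subset\cF$ with a section $s:O\to G$, the quotient is $O\times\C^\Pi\times R$. The quotient map is smooth and $T$-equivariant, and it is an isomorphism on the fixed loci. The Euler classes of the two normal bundles differ by the factor $\prod_{\alpha>0}\alpha$. Being $N$-invariant, $\cX\cap(X_0\times R)$ is the preimage of a closed subvariety $Z$. So the contribution of $F$ is
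\begin{equation}\label{eq:step3}
 \frac1{\prod_{\alpha>0}\alpha}\int_\cF\big(c_1(L_\eta)-\eta\big)^h\cap\loc(Z).
\end{equation}

Over $O$, the variety $Z$ is the closure of the set of points $\big(o,(\alpha(t))_{\alpha\in\Pi},t\,s(o)v\big)$ with $t\in T$. Its coordinate ring is the $\cO(O)$-subalgebra of $\cO(O\times T)$ generated by the $t^\alpha$, $\alpha\in\Pi$, and by the coordinates of the vectors $t^\chi(s(o)v)_\chi$. Equivalently, it is generated by the $t^\alpha$ and the $t^\chi I_\chi$. These descriptions glue along the principal $T$-bundle $N\backslash G\to\cF$.

\emph{Step 4: a toric calculation.} Consider the vector bundle
\[ \mathcal V=\bigoplus_{(\lambda,a)\in\Gamma}L_\lambda^{-1}\Big(\sum_i a_iE_i\Big) \]
on $Y$, where $T$ acts on a summand with weight $\lambda$. Its Chern roots are the $\hat\gamma$. Let $u_i$ be local equations of the $E_i$. The formula $(y,t)\mapsto\big(y,(t^\lambda u(y)^a)_{(\lambda,a)\in\Gamma}\big)$ defines a map from the pull-back of $N\backslash G$ to $\mathcal V$. Let $\tilde Z$ be the closure of its image. By \eqref{eq:model} the coordinate ring of $\tilde Z$ is generated by the $t^\alpha$ and the $t^\chi I_\chi\cO_Y$. Therefore $\tilde Z$ is closed in $Z\times_\cF Y$, and it is proper and birational over $Z\times_\cF\cF'$. So the integral in \eqref{eq:step3} equals
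\begin{equation}\label{eq:step4}
 \int_Y\big(c_1(L_\eta)-\eta\big)^h\,[\tilde Z\subset\mathcal V]\Big/\prod_{\gamma\in\Gamma}\hat\gamma .
\end{equation}

Let $\mathbf T\subset\C^\Gamma\times\C^m$ be the closure of $\{((t^\lambda u^a),u):(t,u)\in T\times(\C^*)^m\}$. The equivariant multiplicity of an affine toric variety is the Laplace transform of its cone of weights \cite[\S5.2]{Br}. Hence
\[ [\mathbf T]=\sum_\sigma|\det\sigma|\prod_{\gamma\in\Gamma\setminus\sigma}\gamma\prod_{\varepsilon_i\notin\sigma}\varepsilon_i . \]
Twisting $\mathbf T$ over $Y$ gives a subvariety of $\mathcal V\oplus\bigoplus_i\cO(E_i)$. Its class is obtained by substituting $\hat\gamma$ for $\gamma$ and $E_i$ for $\varepsilon_i$.

Pull this subvariety back to $\mathcal V$ by the canonical sections of the $\cO(E_i)$. Locally we take the preimage of $\mathbf T$ under $(c,y)\mapsto(c,u(y))$. Combined with the action of $(\C^*)^m$, which preserves $\mathbf T$, this map is smooth, because the $E_i$ cross normally. So the preimage is reduced, has the expected dimension, and is the closure of the preimage of the open orbit. That is, it equals $\tilde Z$. Substituting its class into \eqref{eq:step4} proves \eqref{eq:all}.
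\end{proof}

\begin{example}
To illustrate the conventions, let $v$ be a binary form of degree $k\ge3$ with distinct roots, and let $G$ be the image of $\GL_2$. The weights are $\chi_j=\chi_0+j\alpha$. Take $Y=\P^1$, let $E_1$ be the divisor of roots, and let $\Gamma_0=\{(\chi_0,1),(\chi_1,0)\}$. The cone splits into two unimodular ones along $(\chi_0,1)$ and $(\alpha,0)$. Their integrals are $k/(\chi_0\chi_1\alpha)$ and $-2/(\chi_0\alpha^2)$. Formula \eqref{eq:all} gives
\[ |G_v|\,[\overline{Gv}]=k(k-1)(k-2)\,\chi_2\cdots\chi_{k-2}, \]
in agreement with the classical degree \cite{AF1}.
\end{example}

\begin{remark}
Resolving the orbit map on a compactification of the group is the method of Aluffi and Faber \cite{AF1,AF2}. For $\GL_2$, a formula for every orbit in terms of Newton polygons is due to Deopurkar \cite{De}. Theorem~\ref{thm:all} can be seen as its extension to arbitrary rank. Step~4 is close to Aluffi's formula for Segre classes of monomial schemes \cite{Al}. The gain is that the resolution need not be equivariant, and can be carried out on $\cF$, which has less than half the dimension of $G$.
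\end{remark}

\section{Classification of orbits of pencils and their equivariant classes}\label{sec:pencils}

\subsection{Singular blocks}
In this subsection $r\geq2$ is arbitrary. A system $f$ defines a representation $K(f):V^*\otimes U\to U^*$ of the Kronecker quiver with $r$ arrows. Two systems are $\GL(U)$-equivalent if and only if these representations are isomorphic \cite{DW}.

Put $a_0=0$, $a_1=1$ and $a_{\epsilon+1}=ra_\epsilon-a_{\epsilon-1}$. The indecomposable preinjective representations $J_0,J_1,\dots$ have dimension vectors $(a_{\epsilon+1},a_\epsilon)$. For an indecomposable $X$ one has \cite[Ch.~VIII]{ARS}
\begin{equation}\label{eq:ext}
\begin{aligned}
 \Hom(J_\epsilon,X)&=0&&\text{unless } X\cong J_\delta \text{ with }\delta\le\epsilon,\\
 \Ext^1(X,J_\epsilon)&=0&&\text{unless } X\cong J_\delta \text{ with }\delta\le\epsilon-2 .
\end{aligned}
\end{equation}
In particular $J_\epsilon^{\oplus m}$ is the general representation of its dimension vector, so its isomorphism class is $\GL(V)$-invariant. The transpose $J_\epsilon^t$ is not preinjective. The \emph{singular block} $\kappa_\epsilon$ is the system with matrix $\left(\begin{smallmatrix}0&J_\epsilon^t\\J_\epsilon&0\end{smallmatrix}\right)$.

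\begin{theorem}\label{thm:blocks}
Let $f=\kappa_\epsilon^{\oplus m}\oplus f'$, where $K(f')$ has no summand $J_\delta$ with $\delta\le\epsilon$. Then
\[
[f]=\sum_{A,C,B}[f'](x_C;y)\,
\frac{\prod_{k=1}^r\Big(\prod_{i\le j,\ i,j\in A}(x_i+x_j+y_k)\prod_{i\in A,\,j\in C}(x_i+x_j+y_k)\Big)}
{\prod_{(i,j)\in(A\times C)\cup(A\times B)\cup(C\times B)}(x_i-x_j)} .
\]
The sum is over the decompositions $\{1,\dots,n\}=A\sqcup C\sqcup B$ with $|A|=ma_{\epsilon+1}$ and $|B|=ma_\epsilon$. If $C$ is empty, then $[f']=1$.
\end{theorem}

\begin{proof}
We use a symmetric version of Reineke's resolution \cite{Re}. Consider the triples $(U',U'',g)$ where $U'\subset U''\subset U$ with $\dim U'=ma_{\epsilon+1}$ and $\codim U''=ma_\epsilon$, the system $g$ satisfies $g(U',U'')=0$, and the system $g'$ induced on $U''/U'$ lies in the orbit closure of $f'$. These triples form an irreducible variety, proper over $\Hom(S^2U,V)$. By localization on the variety of flags $U'\subset U''$, the push-forward of its class is the stated sum.

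The representation $K(g)$ has a filtration with factors
\[ \big(U'\to(U/U'')^*\big),\qquad K(g'),\qquad \big(U/U''\to(U')^*\big). \]
On a dense open set of triples the first factor is $J_\epsilon^{\oplus m}$, the last is its transpose, and $g'$ is in the orbit of $f'$. By \eqref{eq:ext} and its transpose the filtration splits. So this open set maps onto the orbit of $f$. Again by \eqref{eq:ext}, the first factor is the sum of the images of all maps $J_\epsilon\to K(g)$. Hence $g$ determines $U'$ and $U''$, and the map is birational onto the orbit closure.
\end{proof}

\subsection{Orbits of pencils}
From now on $r=2$. A pencil is a section of $S^2U^*\otimes\cO(1)$ on $\P^1=\P(V^*)$. It is \emph{regular} if its determinant is not identically zero, and then the zeros of the determinant are its \emph{eigenvalues}.

A symmetric matrix over $\C[[t]]$ is congruent to a unique matrix $\mathrm{diag}(t^{\lambda_1},\dots,t^{\lambda_n})$ with $\infty\ge\lambda_1\ge\dots\ge\lambda_n\ge0$. We call $\lambda$ its \emph{type}. In this way a pencil has a type at every point of $\P^1$. Put
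\[ D_j(\lambda)=\lambda_j+\dots+\lambda_n,\qquad c(\lambda)=\sum_jD_j(\lambda)=\sum_jj\lambda_j, \]
with $D_j=0$ for $j>n$. The number $D_j$ is the least order of a minor of size $n-j+1$, so it is upper semicontinuous. Partitions are added part by part.

We recall the theorem of Kronecker and Weierstrass \cite[Ch.~XII]{Ga}; see also \cite{FMS}. Every pencil is a direct sum of singular blocks and a regular pencil. The block $\kappa_\epsilon$ has size $2\epsilon+1$ and corank one at every point of $\P^1$. The $\GL(U)$-orbits of regular pencils correspond, through their types, to the families of partitions $\bl=(\lambda^p)_{p\in\P^1}$ with $\sum_p|\lambda^p|=n$. We denote these orbits by $O(\bl)$.

Applying Theorem~\ref{thm:blocks} in increasing order of $\epsilon$ removes all singular blocks. It remains to treat regular pencils, and we start with the local problem at one eigenvalue.

\subsection{Local classes}
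Let $\lambda$ be a partition with at most $n$ parts and with columns $c_1\ge\dots\ge c_s$. A \emph{$\lambda$-chain} is a sequence $0=\mu^0,\mu^1,\dots,\mu^s$ in $\N^n$ with the following property. The vector $\mu^j$ is obtained from $\mu^{j-1}$ by adding $1$ to the coordinates in a $c_j$-element subset $I_j$ of
\[ A_j=\{a:\mu^{j-1}_a\equiv j-1 \bmod 2\}. \]
Define
\begin{equation}\label{eq:phi}
\phi_\lambda(z;\hbar)=\sum_{\lambda\text{-chains}}
\frac{\displaystyle\prod_{a\le b}\ \prod_{0\le k<(\mu^s_a+\mu^s_b)/2}(z_a+z_b+k\hbar)}
{\displaystyle\prod_{j=1}^s\ \prod_{a\in I_j,\ b\in A_j\setminus I_j}\Big(z_a-z_b+\tfrac12(\mu_a^{j-1}-\mu_b^{j-1})\hbar\Big)} .
\end{equation}
In particular $\phi_\emptyset=1$.

Let $\cS=S^2U^*\otimes\C[t]/(t^K)$ with $K>|\lambda|$. A torus acts on it, with weight $z_a+z_b+k\hbar$ on $t^ke_a^*e_b^*$. The matrices of type $\lambda$ form an orbit $\cS_\lambda$ of $\GL_n(\C[[t]])$. Its tangent space at the diagonal matrix consists of the $q$ with $\ord q_{ab}\ge\min(\lambda_a,\lambda_b)$. So its codimension is $c(\lambda)$.

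\begin{proposition}\label{prop:local}
The equivariant class of $\overline{\cS_\lambda}\subset\cS$ is $\phi_\lambda$.
\end{proposition}

\begin{proof}
Let $\tau^2=t$. Call a $\C[[\tau]]$-lattice in $U((\tau))$ \emph{graded} if it is stable under $\tau\mapsto-\tau$. A quotient of graded lattices has an even and an odd part. Let $\mathcal B$ be the variety of chains of graded lattices
\[ U[[\tau]]=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_s \]
such that $\Lambda_j/\Lambda_{j-1}$ is a $c_j$-dimensional subspace of the part of $\tau^{-1}\Lambda_{j-1}/\Lambda_{j-1}$ of parity $j$. The dimension $n_j$ of this part satisfies $n_1=n$ and $n_{j+1}=n-n_j+c_j\ge c_{j+1}$. So $\mathcal B$ is a tower of Grassmann bundles.

After passing to a double cover of the torus, $\tau^ke_a$ has weight $-z_a+k\hbar/2$. The fixed points of $\mathcal B$ are given by $\Lambda_j=\bigoplus_a\tau^{-\mu^j_a}\C[[\tau]]e_a$ for the $\lambda$-chains. The tangent weights there are the factors of the denominator in \eqref{eq:phi}.

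Let $\mathcal E\subset\mathcal B\times\cS$ consist of the pairs $(\Lambda_\bullet,q)$ with $q(\Lambda_s,\Lambda_s)\subset\C[[\tau]]$. Its fibre is the even part of $S^2\Lambda_s^*$ modulo $t^KS^2\Lambda_0^*$, so it is a subbundle. At a fixed point it is given by $\ord_tq_{ab}\ge(\mu^s_a+\mu^s_b)/2$. By localization, $\phi_\lambda$ is the push-forward of $[\mathcal E]$ to $\cS$. We show that $\mathcal E$ maps birationally onto $\overline{\cS_\lambda}$.

On $\mathcal E$ we have $\ord_t\det q\ge|\lambda|$. Equality holds exactly when $\Lambda_s$ equals its dual lattice $\Lambda_s^\vee$ with respect to $q$. On this open set,
\[ \Lambda_0\subset\dots\subset\Lambda_s=\Lambda_s^\vee\subset\dots\subset\Lambda_0^\vee \]
is a flag in $\Lambda_0^\vee/\Lambda_0$. Its successive quotients are killed by $\tau$. Their dimensions $c_1,\dots,c_s,c_s,\dots,c_1$ are the columns of $2\lambda$ in some order. If $q$ has type $\nu$, then $\tau$ has Jordan type $2\nu$ on $\Lambda_0^\vee/\Lambda_0$.

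A nilpotent operator admitting such a flag has Jordan type dominated by $2\lambda$, and if its type is $2\lambda$ the flag is unique. This is the birationality of the moment map of the cotangent bundle of a partial flag variety of a general linear group \cite{He}. Hence $D_j(\nu)\ge D_j(\lambda)$ for all $j$, so the pairs with $\nu=\lambda$ form an open subset of $\mathcal E$, and this subset maps injectively to $\cS_\lambda$. It is invariant, and it contains the diagonal matrix with the chain $\mu^j_a=\min(\lambda_a,j)$. So it maps onto $\cS_\lambda$.
\end{proof}

For a single column, $\phi_\lambda$ is the class of a symmetric degeneracy locus \cite{JLP,HT}. The variety $\mathcal B$ is a component of the fixed locus of an involution on the usual convolution variety of the affine Grassmannian.

\subsection{Equivariant classes of regular pencils}
Let $f$ be a regular pencil with distinct eigenvalues $p_1,\dots,p_k$ of types $\lambda^1,\dots,\lambda^k$. Let $a(f)$ be the number of permutations of the $p_i$ which preserve the types and are induced by automorphisms of $\P^1$. For $S\subset[k]=\{1,\dots,k\}$ put $\lambda^S=\sum_{i\in S}\lambda^i$. With $w=y_1-y_2$ define
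\[ F_S=\phi_{\lambda^S}\big(x+\tfrac{y_1}2;-w\big)\cdot\phi_{\lambda^{[k]\setminus S}}\big(x+\tfrac{y_2}2;w\big), \]
where the shift is applied to each $x_i$.

\begin{theorem}\label{thm:pencil}
If $k\le3$, then $a(f)\,[f]=w^{-k}\sum_{S}(-1)^{k-|S|}F_S$. If $k\ge3$, then
\[ a(f)\,[f]=\frac1{w^3}\Big((k-2)\big(F_{[k]}-F_\emptyset\big)-\sum_{i=1}^k\big(F_{[k]\setminus\{i\}}-F_{\{i\}}\big)\Big). \]
In particular $a(f)\,[f]$ does not depend on the positions of the eigenvalues.
\end{theorem}

The proof lets the eigenvalues collide. The first lemma ensures that no extra component appears in the limit, and the second that no multiplicity appears.

For a family $\bl$ put $\lambda=\sum_p\lambda^p$. Let $\Omega(\bl)$ be the closed set of all pencils, regular or not, whose type $\nu^p$ at each $p$ satisfies $D_j(\nu^p)\ge D_j(\lambda^p)$ for all $j$. Codimensions of individual orbits are known \cite{DKS}; we derive what we need directly.

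\begin{lemma}\label{lem:dim}
{\rm(i)} The map sending a pencil to its jets at the points with $\lambda^p\neq\emptyset$ is transversal to $\prod_p\cS_{\lambda^p}$. The preimage is $O(\bl)$, which therefore has codimension $c(\lambda)$.

{\rm(ii)} The set $\Omega(\bl)\setminus O(\bl)$ has codimension greater than $c(\lambda)$.
\end{lemma}

\begin{proof}
(i) The preimage is $O(\bl)$ because the determinant has degree $n$. For $g\in O(\bl)$ let $\mathcal N$ be the cokernel of the sheaf map
\[ \mathfrak{gl}(U)\otimes\cO\to S^2U^*\otimes\cO(1),\qquad\xi\mapsto\xi\cdot g . \]
Then $H^0(\mathcal N)$ is the normal space of $\prod_p\cS_{\lambda^p}$. The image of the sheaf map is globally generated, so its $H^1$ vanishes. Hence the space of pencils surjects onto $H^0(\mathcal N)$.

(ii) A regular pencil in $\Omega(\bl)$ has the eigenvalues prescribed by $\bl$. Such pencils form finitely many orbits. By (i) all of them except $O(\bl)$ have codimension greater than $c(\lambda)$.

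Now let $g=\kappa_{\epsilon_1}\oplus\dots\oplus\kappa_{\epsilon_m}\oplus g'\in\Omega(\bl)$ with $m\geq1$. Put $e=\sum\epsilon_i$, so that $g'$ is regular of size $n'=n-2e-m$. The type of $g$ at $p$ consists of $m$ infinite parts, followed by the type $\nu^p$ of $g'$ and by zeros. Therefore $D_j(\nu^p)\ge D_{j+m}(\lambda^p)$ for all $j$ and $p$. Write $D_j=D_j(\lambda)$. It follows that $n'\ge D_{m+1}$.

By (i), the regular pencils $g'$ satisfying these inequalities form a set of codimension at least $\sum_{j>m}D_j$. Indeed, an eigenvalue outside the support of $\bl$ adds one parameter, but it also adds at least one to the codimension of the orbit.

The pencil $g$ has a flag $U'\subset U''$ with $\dim U'=a:=e+m$, $\codim U''=e$ and $g(U',U'')=0$, inducing $g'$ on $U''/U'$. The vanishing imposes $a(a+1)+2an'$ conditions, and the flag depends on $an'+ae+n'e$ parameters. The difference is
\[ (m+1)a+mn'=\frac{m+1}2\,n+\frac{m-1}2\,n'+\binom{m+1}2 . \]
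On the other hand the sequence $D_j$ is convex and $D_1=n$, so
\[ D_1+\dots+D_m\le\frac{m+1}2\,D_1+\frac{m-1}2\,D_{m+1}\le\frac{m+1}2\,n+\frac{m-1}2\,n'. \]
So for given $m$ and $e$ these pencils have codimension at least $c(\lambda)+\binom{m+1}2$.
\end{proof}

For $q\in(\P^1)^k$ let $\bl(q)$ be the family $p\mapsto\sum_{i:\,q_i=p}\lambda^i$. Its sum $\lambda=\lambda^{[k]}$ does not depend on $q$. Put
\[ \cZ^\circ=\{(q,g):g\in O(\bl(q))\}\ \subset\ \Omega=\{(q,g):g\in\Omega(\bl(q))\}. \]

\begin{lemma}\label{lem:smooth}
The set $\Omega$ is closed and $\cZ^\circ$ is open in it. The variety $\cZ^\circ$ is irreducible and smooth over $(\P^1)^k$.
\end{lemma}

\begin{proof}
A pair lies in $\Omega$ when, for every $j$, the minors of $g$ of size $n-j+1$ vanish on the divisor $\sum_iD_j(\lambda^i)q_i$. This is a closed condition. The pair lies in $\cZ^\circ$ when this divisor is their whole common zero scheme, which is an open condition on $\Omega$.

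Fix $(q_0,g_0)\in\cZ^\circ$, and choose an affine coordinate $t$ which is finite at the points of $q_0$. For $q$ near $q_0$ put $P_j=\prod_i(t-q_i)^{\lambda^i_j}$, and identify $U$ with $\bigoplus_j\C[t]/(P_j)$ by monomial bases. Let $A_q$ be multiplication by $t$. Let $B_q$ be the nondegenerate symmetric form which assigns to $(u,u')$ the sum of all finite residues of the forms $u_ju_j'\,dt/P_j$. Then $g_q=B_q(t-A_q)$ lies in $O(\bl(q))$, and we may assume $g_0=g_{q_0}$.

By Lemma~\ref{lem:dim}(i) the map $(q,\gamma)\mapsto(q,\gamma\cdot g_q)$, $\gamma\in\GL(U)$, has constant rank. So the image of a small neighbourhood of $(q_0,1)$ is a manifold which is submersive over $(\P^1)^k$. We show that it contains every $(q,g)\in\cZ^\circ$ close to $(q_0,g_0)$.

Write $g=B(t-A)$. The operator $A$ is conjugate to $A_q$. So the solutions of $\gamma A=A_q\gamma$ form a space of dimension $\sum_j(2j-1)\lambda_j$. This dimension is constant, hence there is a solution close to $1$. We may therefore assume $A=A_q$. Now $B_q^{-1}B$ is close to $1$, is self-adjoint for $B_q$, and commutes with $A_q$. Its square root, given by the binomial series, is a congruence between $g_q$ and $g$ which is close to $1$.

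This proves smoothness. Irreducibility follows because the base and the fibres are irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Let $\cZ\subset\Omega$ be the closure of $\cZ^\circ$. By Lemmas~\ref{lem:dim}(ii) and \ref{lem:smooth}, for every irreducible subvariety $\Theta\subset(\P^1)^k$ the intersection of $\cZ$ with $\Theta\times\Hom(S^2U,V)$ is proper. As a cycle it is the closure of $\cZ^\circ|_\Theta$, with multiplicity one.

First let $\Theta$ be a fixed point of the maximal torus. Write $g=(g_1,g_2)$, and let $o_1,o_2\in\P^1$ be the points at which $g$ takes the values $g_1,g_2$. Their tangent weights are $w$ and $-w$. Let $q_S$ have the coordinates in $S$ equal to $o_1$ and the others equal to $o_2$. Consider the equivariant linear map
\[ g\mapsto(g_1+tg_2,\ g_2+tg_1)\in\cS\times\cS . \]
The weights $(z;\hbar)$ are $(x+y_1/2;-w)$ on the first factor and $(x+y_2/2;w)$ on the second. The preimage of the closure of $\cS_{\lambda^S}\times\cS_{\lambda^{[k]\setminus S}}$ lies between $O(\bl(q_S))$ and $\Omega(\bl(q_S))$. By Lemma~\ref{lem:dim} the pulled back cycle is $\overline{O(\bl(q_S))}$ with multiplicity one. Proposition~\ref{prop:local} now gives $[\cZ]|_{q_S}=F_S$.

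Next let $\Theta$ be the closure of the $\GL(V)$-orbit of $(p_1,\dots,p_k)$. The part of $\cZ^\circ$ over this orbit maps onto the orbit of $f$ with degree $a(f)$. Hence
\[ a(f)\,[f]=\int_\Theta[\cZ]=\sum_Sm_SF_S, \]
where $m_S$ is the equivariant multiplicity of $\Theta$ at $q_S$. For $k\le3$ we have $\Theta=(\P^1)^k$, which gives the first formula.

Let $k\ge3$. A sequence of automorphisms of $\P^1$ which leaves every compact set has a subsequence converging to a constant map away from one point. So $m_S=0$ unless $|S|\in\{0,1,k-1,k\}$. Choose a coordinate with $o_1=0$ and $o_2=\infty$. We may assume that the $p_i$ are finite.

In the chart $\C^k$ around $q_{[k]}$, the variety $\Theta$ is the closure of the set of points $\big(u+u'/(p_i-c)\big)_i$, where $u,u',c$ vary. Its projectivization is the surface joining a rational normal curve of degree $k-1$ to its point $(1:\dots:1)$. This surface has degree $k-2$, so $m_{[k]}=(k-2)/w^3$.

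Around $q_{[k]\setminus\{i\}}$ put $s=1/q_i$, and fix two further indices $j,j'$. The constancy of cross ratios reads
\[ \frac{q_l-q_j}{1-sq_l}=c_l\,\frac{q_{j'}-q_j}{1-sq_{j'}}\qquad(l\ne i,j,j'), \]
with constants $c_l$. So $\Theta$ is smooth there, with coordinates $q_j,q_{j'},s$ of weights $w,w,-w$. Thus $m_{[k]\setminus\{i\}}=-1/w^3$. Exchanging $o_1$ and $o_2$ replaces $S$ by its complement and $w$ by $-w$. This gives the remaining terms.
\end{proof}

The class of $\Theta$, which was recomputed at the end of the proof, is a special case of the results of \cite{LPST}.

\begin{example}
Let $n=4$, and let $f$ be the pencil $\langle X_1X_2,X_3X_4\rangle$, whose base locus is a quadrangle of lines. Here $k=2$, $\lambda^1=\lambda^2=(1,1)$ and $a(f)=2$. Let $\pi_i$ be the power sums of $z$, and put $P=(\pi_1^3-\pi_3)/3$ and $P'=(\pi_1^5-\pi_5)/5$. Formula \eqref{eq:phi} gives
\[ \phi_{(1,1)}=4P,\qquad\phi_{(2,2)}=16P^2+(24\pi_1^2P-16P')\hbar+12\pi_1P\hbar^2+4P\hbar^3. \]
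Let $e_i$ be the elementary symmetric polynomials of the $x_j+(y_1+y_2)/4$, and let $\delta=w/4$. Then
\[ [f]=12e_1^4-8e_1^2e_2+20e_1e_3+16e_4+(48e_2-108e_1^2)\delta^2+336\delta^4 . \]
Setting $x_j=0$ and $y_1=y_2=1$ shows that the orbit closure has degree $165$.

As a check, restrict to the maximal torus of the stabilizer, where the shifted roots are $\delta\pm a$ and $-\delta\pm b$. The result is $(16\delta^2-4a^2)(16\delta^2-4b^2)$, the Euler class of the normal space of the orbit.
\end{example}

\begin{remark}\label{rem:nets}
Closed formulas follow for families with arbitrarily many moduli for every $r\ge3$ as well. Let $f'$ be a regular pencil whose image is a plane in $V$. Pushing forward from the Grassmannian of planes, its class as a system with values in $V$ is
\[ \sum_{K\subset[r],\ |K|=2}[f'](x;y_K)\prod_{l\notin K}\frac{\prod_{i\le j}(x_i+x_j+y_l)}{\prod_{k\in K}(y_l-y_k)} . \]
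The representation $K(f')$ has no preinjective summand, because $f'$ has a nondegenerate member. So Theorem~\ref{thm:blocks} gives the class of the sum of $f'$ with any collection of singular blocks.
\end{remark}

\section{Thom polynomials of contact singularities corresponding to systems of quadrics}\label{sec:tp}

Consider germs $(\C^n,0)\to(\C^p,0)$, and let $U$ be the space of linear forms on the source. Then $x_1,\dots,x_n$ are the source Chern roots. Let $\beta_1,\dots,\beta_p$ be the target Chern roots. The Thom polynomial $\Tp_Q$ of a local algebra $Q$ is the equivariant class of the closure of the set of jets, of sufficiently high order, whose local algebra is $Q$. We assume that $p$ is large enough for such jets to exist.

Let $\mathfrak n$ be the maximal ideal of $Q$. We attach to $Q$ a surjection $f:J\to V$ and a factor $\mathbf e$, in two situations.
\begin{enumerate}
\item[(a)] $Q$ has type $(n,r)$ with $r\ge1$. Identify $U$ with $\mathfrak n/\mathfrak n^2$. Put $J=S^2U$ and $V=\mathfrak n^2$, let $f$ be the multiplication, and let $\mathbf e=\prod_{i,j}(\beta_j-x_i)$.
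\item[(b)] $Q$ is any finite dimensional local algebra with $\mathfrak n^2\ne0=\mathfrak n^{k+1}$, and $n\ge\dim\mathfrak n$. Put $J=\bigoplus_{i=1}^kS^iU$ and $V=\mathfrak n$. Let $f$ be the algebra homomorphism extending a linear surjection $U\to\mathfrak n$, and let $\mathbf e=1$.
\end{enumerate}
In both cases $[f]$ is the class of the $\GL(U)\times\GL(V)$-orbit closure of $f$ in $\Hom(J,V)$. Let $\cW$ be the set of weights of $J^*$; they all have multiplicity one. In case (a), let $f^\perp:S^2U^*\to(\ker f)^*$ be the apolar system.

\begin{theorem}\label{thm:main}
In both cases
\begin{equation}\label{eq:tp}
\Tp_Q=\mathbf e\sum_{H\subset\cW,\ |H|=\dim V}[f](x;-H)\,
\frac{\prod_{\omega\in H}\prod_{j=1}^p(\beta_j-\omega)}{\prod_{\omega\in H}\prod_{\omega'\in\cW\setminus H}(\omega'-\omega)},
\end{equation}
and $[f]$ is given by \eqref{eq:all}. In case {\rm(a)} one may replace $[f](x;-H)$ by $[f^\perp](-x;\cW\setminus H)$. In particular, Theorems~\ref{thm:blocks} and \ref{thm:pencil} give a closed formula for the Thom polynomial of every contact singularity of type $(n,2)$ or $\big(n,\binom{n+1}2-2\big)$, for every $n$.
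\end{theorem}

\begin{proof}
Formula \eqref{eq:tp} is an instance of the localization formula of \cite{FR}, and we recall the argument. Let $\mathfrak m$ be the maximal ideal of the source. In case (a) the ideals with quotient $Q$ are the $\GL(U)$-translates of $\ker f+\mathfrak m^3$. In case (b) they are the kernels of the surjective homomorphisms determined by linear maps $U\to\mathfrak n$. Among these linear maps the surjective ones form a dense $\GL(U)$-orbit. So in both cases the closure $\mathcal H$ of this set of ideals is the $\GL(U)$-orbit closure of $f$ in the Grassmannian of quotients of $J$.

The surjections $J\to V$ form a principal $\GL(V)$-bundle over this Grassmannian. Hence $[\mathcal H]$ is $[f]$ evaluated at the Chern roots of the universal quotient. At the fixed point indexed by $H$ this gives $[f](x;-H)$. The same argument on the dual Grassmannian gives $[f^\perp](-x;\cW\setminus H)$.

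The pairs $(I,g)$, with $I\in\mathcal H$ and $g$ a jet whose components lie in $I$, form a subbundle of the trivial bundle of jets over $\mathcal H$. The quotient bundle has fibre $(\mathfrak m/I)\otimes\C^p$. For a general pair the components of $g$ generate $I$. So the subbundle maps birationally onto the closure of the set of jets with algebra $Q$. Localization on the Grassmannian gives \eqref{eq:tp}.

It remains to check the hypotheses of Theorem~\ref{thm:all} in case (b), with $G=\GL(U)\times\GL(V)$. The scalars of $\GL(V)$ give (A1). A central element $(a,b)$ fixing $f$ satisfies $b=a=a^2$, because $\mathfrak n^2\ne0$. This gives (A2).
\end{proof}

For $n=r=3$, the form of \eqref{eq:tp} with $f^\perp$ is the formula of \cite[Thm.~4.1]{DFR}.

\subsection{Quotient variables}
In case (a) the class $[f]$ is exactly the polynomial left undetermined in Kazarian's generating function \cite[\S\S3--4]{Ka}. His theorem therefore gives the Schur expansions for all relative dimensions $\ell$ at once. Expand
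\[
\frac{(t_1\cdots t_n)^{n-1}(t_{n+1}\cdots t_{n+r})^{n+r-1}\,[f](-t_1,\dots,-t_n;t_{n+1},\dots,t_{n+r})}{\prod_{i\le j\le n<k}(t_k-t_i-t_j)}
=\sum_{\mathbf i}\psi_{\mathbf i}\,t^{\mathbf i}
\]
in decreasing powers of $t_{n+1},\dots,t_{n+r}$. Then, in the quotient Chern classes $c_i$,
\[ \tp_Q=\sum_{\mathbf i}\psi_{\mathbf i}\,\Delta_{(\ell+1+i_1,\dots,\ell+1+i_{n+r})},\qquad\Delta_\nu=\det(c_{\nu_a+b-a}). \]

\begin{remark}\label{rem:open}
For $n\ge4$ and $3\le r\le\binom{n+1}2-3$ we obtain closed formulas only for the systems of Remark~\ref{rem:nets}, for others reduced to known cases by Theorem~\ref{thm:blocks}, and for their apolars. For an arbitrary orbit in this range, and in case (b), formula \eqref{eq:all} needs a model and the degree of the stabilizer. A model exists by resolution of singularities, but we have no uniform construction of one. In particular, we do not obtain a formula as explicit as Theorem~\ref{thm:pencil} for all nets of quadrics.
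\end{remark}

\begin{thebibliography}{LPST}

\bibitem[Al]{Al} P.~Aluffi, \emph{Segre classes as integrals over polytopes}, J. Eur. Math. Soc. 18 (2016).

\bibitem[AF1]{AF1} P.~Aluffi, C.~Faber, \emph{Linear orbits of $d$-tuples of points in $\P^1$}, J. Reine Angew. Math. 445 (1993).

\bibitem[AF2]{AF2} P.~Aluffi, C.~Faber, \emph{Linear orbits of arbitrary plane curves}, Michigan Math. J. 48 (2000).

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem[Br]{Br} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[DP]{DP} C.~De Concini, C.~Procesi, \emph{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer, 1983.

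\bibitem[De]{De} A.~Deopurkar, \emph{Equivariant classes of orbits in $\GL(2)$-representations}, preprint, 2024.

\bibitem[DW]{DW} H.~Derksen, J.~Weyman, \emph{Generalized quivers associated to reductive groups}, Colloq. Math. 94 (2002).

\bibitem[DKS]{DKS} A.~Dmytryshyn, B.~K\aa gstr\"om, V.~Sergeichuk, \emph{Symmetric matrix pencils: codimension counts and the solution of a pair of matrix equations}, Electron. J. Linear Algebra 27 (2014).

\bibitem[DFR]{DFR} M.~Domokos, L.~M.~Feh\'er, R.~Rim\'anyi, \emph{Equivariant and invariant theory of nets of conics with an application to Thom polynomials}, J. Singul. 7 (2013), 1--20; arXiv:1110.5061.

\bibitem[FR]{FR} L.~M.~Feh\'er, R.~Rim\'anyi, \emph{Thom series of contact singularities}, Ann. of Math. 176 (2012).

\bibitem[FMS]{FMS} C.~Fevola, Y.~Mandelshtam, B.~Sturmfels, \emph{Pencils of quadrics: old and new}, Le Matematiche 76 (2021), 319--335.

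\bibitem[Ga]{Ga} F.~R.~Gantmacher, \emph{The theory of matrices}, vol.~2, Chelsea, 1959.

\bibitem[Go]{Go} G.~D.~Goel, \emph{The Chow ring classes of $\mathrm{PGL}_3$ orbit closures in $\mathbb G(1,5)$}, arXiv:2310.18571.

\bibitem[HT]{HT} J.~Harris, L.~Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology 23 (1984).

\bibitem[He]{He} W.~Hesselink, \emph{Polarizations in the classical groups}, Math. Z. 160 (1978).

\bibitem[JLP]{JLP} T.~J\'ozefiak, A.~Lascoux, P.~Pragacz, \emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Math. USSR Izv. 18 (1982).

\bibitem[Ka]{Ka} M.~Kazarian, \emph{Non-associative Hilbert scheme and Thom polynomials}, arXiv:1712.09270.

\bibitem[KR]{KR} J.~Koncki, R.~Rim\'anyi, \emph{Degenerations of multisingularities and Artin algebras}, arXiv:2607.16022.

\bibitem[Kr1]{Kr1} A.~Krishna, \emph{On the codimension-1 $\mathrm{PGL}_4$ orbit closures in $\mathrm{Gr}(2,10)$}, arXiv:2603.28619.

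\bibitem[Kr2]{Kr2} A.~Krishna, \emph{A universal discriminant formula for pencils of quadrics}, arXiv:2607.05340.

\bibitem[LPST]{LPST} M.~Lee, A.~Patel, H.~Spink, D.~Tseng, \emph{Orbits in $(\P^r)^n$ and equivariant quantum cohomology}, arXiv:1805.08181.

\bibitem[Re]{Re} M.~Reineke, \emph{Quivers, desingularizations and canonical bases}, in: Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003.

\end{thebibliography}

\end{document}
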